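\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\error}{\mathcal{O}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}

\title{Smooth approximation of isotropic surfaces near a
semi-homogeneous singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Givental's conjecture on the density of open Whitney umbrellas,
in the real $\Cinf$ category, for isotropic maps of surfaces whose corank
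two points are semi-homogeneous and non-degenerate, of any multiplicity.
The general case of the conjecture is not settled here.
\end{abstract}

\section{Introduction and statement of the result}

In 1986, Givental~\cite{givental} studied isotropic maps from a surface to
a symplectic $4$-manifold and their stable singularity, the open Whitney
umbrella. He conjectured that maps with no other singularity are dense
among all isotropic maps. Ishikawa~\cite{ishikawa} proved this for maps
whose differential never vanishes. The later deformation theory
\cite{ishikawa2,mno} also works in corank one, where the isotropy equation
is solved by a quadrature. At a point of corank two, that is, a zero of the
differential, the linearized equation has a cokernel and transversality
arguments no longer apply.

Some conical points can be traded for umbrellas by a local surgery, as in
the work of Nemirovski and Siegel~\cite{ns}. But a surgery on a homogeneous
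map of degree $k$, shrunk by homotheties, becomes small only in $C^{k-1}$.
A $\Cinf$ approximation has to deform the Taylor series, and for this one
needs \emph{real} solutions of a singular system of quadratic equations.
We construct such solutions for a class of corank two points which contains
points of every multiplicity.

\medskip

Let us fix the notation. A smooth map $f$ from a surface $\Sigma$ to a
symplectic $4$-manifold $(M,\omega)$ is \emph{isotropic} if $f^*\omega=0$.
In coordinates $(x,y)$ on $\Sigma$ and Darboux coordinates on $M$, we write
$f=(p,q)=(p_1,p_2,q_1,q_2)$, and the condition becomes
\begin{equation}\label{eq:iso}
 \langle p,q\rangle:=\{p_1,q_1\}+\{p_2,q_2\}=0,
 \qquad \{u,v\}:=u_xv_y-u_yv_x .
\end{equation}
The open Whitney umbrella is the germ $(x^2,y,xy,\frac23x^3)$. We denote by
$H_n$ the space of complex binary forms of degree $n$, and by $\error(n)$ a
function vanishing to order at least $n$ at the origin.

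\begin{defi}\label{def:nd}
Let $2\le a\le b$ and $\ell\ge a+b$. A corank two point of an isotropic map
is \textbf{semi-homogeneous of type $(a,b,\ell)$} if, in some centred
coordinates as above,
\begin{align*}
 p_1&=P_1+\error(a+1), & q_1&=Q_1+\error(\ell-a+1),\\
 p_2&=P_2+\error(b+1), & q_2&=Q_2+\error(\ell-b+1),
\end{align*}
where $P\in H_a\times H_b$ is a pair of coprime forms and
$Q\in H_{\ell-a}\times H_{\ell-b}$ is allowed to vanish. We call $(P,Q)$
the principal part. The point is \textbf{non-degenerate} if, in addition,
the linearized operators
\begin{gather*}
 D^n:(H_{a+n-\ell}\times H_{b+n-\ell})\times(H_{n-a}\times H_{n-b})
 \longrightarrow H_{n-2},\\
 D^n(\dot P,\dot Q)=\langle \dot P,Q\rangle+\langle P,\dot Q\rangle
\end{gather*}
are onto for all $n\ge\ell$.
\end{defi}

Nothing is assumed in the degrees $n<\ell$, although these are the degrees
in which a perturbation must act in order to remove the point. Our main
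result is the following.

\begin{theo}\label{theo:main}
Let $\Sigma$ be a closed surface and $f:\Sigma\to(M,\omega)$ a smooth
isotropic map whose corank two points are all non-degenerate. Then $f$ is a
$\Cinf$ limit of isotropic maps which are immersions outside finitely many
open Whitney umbrellas.
\end{theo}

The hypothesis can often be checked by inspection.

\begin{prop}\label{prop:criteria}
A corank two point is non-degenerate in each of the following cases.
\begin{enumerate}
\item It is semi-homogeneous, and the greatest common divisor of the
$2\times2$ minors of $d(P,Q)$ has degree at most $(\ell+1)/2$. This holds
in particular if the principal part is an immersion of
$\C^2\setminus\{0\}$.
\item It is semi-homogeneous and $P$ belongs to a certain non-empty Zariski
open subset of $H_a\times H_b$, which depends neither on $Q$ nor on $\ell$.
\item The lowest homogeneous term $\gamma$ of $f$ has no zero in
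$\C^2\setminus\{0\}$, and either $\deg\gamma\le3$ or the image of $\gamma$
does not lie in a plane.
\item It is a branch point: $f=\operatorname{Re}(c\,(x+iy)^k)+\error(k+1)$,
with $c,\bar c\in\C^4$ linearly independent.
\end{enumerate}
\end{prop}

Thus the conjecture holds for all branched lagrangian immersions. For
homogeneous maps no hypothesis is needed.

\begin{theo}\label{theo:cones}
Every isotropic map $\R^2\to\R^4$ whose components are forms of the same
degree $k\ge2$ is a limit, in the $\Cinf$ topology on compact sets, of
isotropic maps without corank two points.
\end{theo}

These results fall short of the full conjecture. For instance, they say
nothing about a point where $f$ is flat, or about a germ which is not
homogeneous and for which no Darboux chart makes $P_1$ and $P_2$ coprime.

Our task is to remove the corank two points. The rest is done by Ishikawa's
theorem, which we use in the following form.

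\begin{theo}[{\cite[Theorem 2]{ishikawa}}]\label{theo:ishikawa}
An isotropic map from a closed surface to a symplectic $4$-manifold whose
differential vanishes nowhere is a $\Cinf$ limit of isotropic maps whose
germs are all immersions or open Whitney umbrellas.
\end{theo}

Several of our tools have a history. A homogeneous isotropic map is a cone
over a rational contact curve in $\C P^3$. Such curves were studied through
pairs of rational functions with the same ramification by Loo~\cite{loo},
and through Pl\"ucker formulas by Bryant~\cite{bryant}. That embedded ones
deform without obstruction is also due to Bryant
(see~\cite[Proposition 3.1]{cs}). The constant rank argument of
Lemma~\ref{lemm:petri} is modelled on the use of the Petri map in
Brill--Noether theory~\cite{acgh}. To pass from formal to smooth solutions,
we take a Borel sum and integrate the flat remainder along hamiltonian
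trajectories, a technique used by Colin de Verdi\`ere and Vey~\cite{cv} and
by V\~u Ng\d{o}c and Wacheux~\cite{vw}.

\subsection{The formulation in terms of 1-forms}

Let $\Omega_n$ be the space of $1$-forms with coefficients in $H_{n-1}$.
The differential $d:\Omega_n\to H_{n-2}\,dx\wedge dy$ is onto, with kernel
$dH_n$, and
\begin{equation}\label{eq:forms}
 D^n(\dot P,\dot Q)\,dx\wedge dy=d(\dot P\cdot dQ-\dot Q\cdot dP).
\end{equation}
We shall also use the partial linearization
\[
 L_P^n:H_{n-a}\times H_{n-b}\to H_{n-2},\qquad
 L^n_P\dot Q=\langle P,\dot Q\rangle .
\]
The principal part of an isotropic germ satisfies $L_P^\ell Q=0$. Every
$Q\in\ker L^\ell_P$ has a \emph{generating function} $S\in H_\ell$, defined
by $dS=Q\cdot dP$. If $\{P_1,P_2\}\ne0$, the map $Q\mapsto S$ is injective.

\section{The linearized equation}

In this section all forms are complex, and $a,b\ge1$.

\subsection{Reduction to the critical lines}

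Let $P\in H_a\times H_b$. We put $J=\{P_1,P_2\}$ and $N=a+b-2=\deg J$, and
we assume
\begin{equation}\label{eq:rank}
 J\neq0,\qquad dP\text{ vanishes nowhere on }\C^2\setminus\{0\}.
\end{equation}
This holds if $P_1,P_2$ are coprime: the map $P$ is then finite, and
Euler's formula gives the second condition.

After a linear change of variables we have $J(1,0)\ne0$. The algebra
\[
 A=\C[z]/(J(z,1))
\]
has dimension $N$ and is a product of algebras of the form $\C[t]/(t^j)$.
We send binary forms to $A$ by setting $(x,y)=(z,1)$. Over each local factor
of $A$, the jacobian matrix $dP$ has determinant zero and an invertible
entry. Its kernel and cokernel are therefore free of rank one. Choose a
generator $\xi\in A^2$ of the kernel, and a row $\eta\in A^2$ which
identifies the cokernel with $A$. We write $\xi S=dS(\xi)$.

Let $Q\in\ker L_P^\ell$. Contracting $\sum dP_i\wedge dQ_i=0$ with $\xi$
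gives $\sum(\xi Q_i)\,dP_i=0$. Hence
\[
 (\xi Q_1,\xi Q_2)=\varphi(Q)\,\eta
\]
for a unique $\varphi(Q)\in A$, which is linear in $Q$.

\begin{lemm}\label{lemm:reduction}
Let $n\ge\ell\ge a+b$.
\begin{enumerate}
\item The map $\dot P\mapsto\eta\cdot\dot P$ from
$H_{a+n-\ell}\times H_{b+n-\ell}$ to $A$ is onto.
\item There is an isomorphism $\operatorname{coker}L^n_P\simeq A/\xi H_n$
which sends the class of $\langle\dot P,Q\rangle$ to the class of
$\varphi(Q)\,\eta\cdot\dot P$, for all $Q\in\ker L^\ell_P$. In particular,
$D^n$ is onto if and only if $A=\xi H_n+\varphi(Q)A$.
\item The number $\dim A/\varphi(Q)A$ is the degree of the greatest common
divisor of the $2\times2$ minors of $d(P,Q)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $j=n-\ell$. If $\eta\cdot\dot P=0$, the adjugate matrix of $dP$ sends
$\dot P$ to a pair of multiples of $J$. So $\dot P=dP(v)$ with
$v\in H_{j+1}^2$. The image of our map thus has dimension at least
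$(a+b+2j+2)-(2j+4)=N$. This proves the first point.

The map $\Omega_n\to A$, $\beta\mapsto\beta(\xi)$, is onto because
$H_{n-1}\to A$ is onto. Its kernel contains
$H_{n-a}dP_1\oplus H_{n-b}dP_2$, which has dimension $2n-N$, so these two
spaces are equal. The second point now follows from \eqref{eq:forms}.

Near a point where, say, $dP_1\neq0$, the ideal of minors is generated by
$J$, $\{P_1,Q_1\}$ and $\{P_1,Q_2\}$. Modulo $J$, the last two are unit
multiples of $\xi Q_1$ and $\xi Q_2$. This gives the third point.
\end{proof}

Consider a root $z$ of $J$ at which $P$ does not vanish, say $P_1\neq0$.
Near the point $(z,1)$ there are holomorphic coordinates $s,t$, homogeneous
of degrees $1$ and $0$, such that
\[
 P_1=s^a,\qquad P_2=s^b(\mathrm{const}+t^{e}).
\]
Here $e=e_z$, and $e-1$ is the multiplicity of the root. The local factor
of $A$ is $\C[t]/(t^{e-1})$. In it, $\xi$ is a unit multiple of
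$\partial_t$ and $\eta_2$ is a unit. Thus for $S=s^n\sigma(t)\in H_n$ we
have
\begin{equation}\label{eq:local1}
 \xi S=\text{unit}\cdot\sigma'(t).
\end{equation}
If $S=s^\ell\sigma(t)$ is the generating function of $Q$, then
$Q_2=s^{\ell-b}\sigma'/(et^{e-1})$, and $\varphi(Q)$ is a unit multiple of
$\partial_tQ_2$. So, for $0\le r\le e-1$,
\begin{equation}\label{eq:local2}
 \varphi(Q)\in(t^r)\quad\Longleftrightarrow\quad
 \sigma=\sigma_0+\sigma_et^e+\error(e+r+1).
\end{equation}

\subsection{Two inequalities}

\begin{lemm}\label{lemm:ineq}
Suppose that $P_1,P_2$ are coprime, and let $I\subset A$ be an ideal of
codimension $r$.
\begin{enumerate}
\item If $2r\le n+1$, then $A=\xi H_n+I$.
\item If $V\subset\ker L^\ell_P$ is a subspace of dimension $m+1\ge2$ with
$\varphi(V)\subset I$, then
\begin{equation}\label{eq:plucker}
 mN+(m-1)r\le(m+1)(\ell-m).
\end{equation}
\end{enumerate}
\end{lemm}

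\begin{proof}
At a root $z$ of $J$, write $I=(t^{r_z})$ with $0\le r_z\le e_z-1$, so that
$r=\sum r_z$. By \eqref{eq:local1}, we can prescribe $\xi S$ modulo $I$ by
prescribing $r_z+1$ Taylor coefficients of $S(\cdot,1)$ at each root with
$r_z>0$. These are at most $2r$ conditions, and Hermite interpolation proves
the first point.

The generating functions of $V$ form a space of dimension $m+1$ of
polynomials in $z$ of degree at most $\ell$. Its Wronskian is non-zero and
has degree at most $(m+1)(\ell-m)$. Let $\nu_0<\dots<\nu_m$ be the vanishing
orders which occur in this space at a root $z$. By \eqref{eq:local2}, we have
$\nu_1\ge e_z$ and $\nu_i\ge e_z+r_z+i-1$ for $i\ge2$. The Wronskian
therefore vanishes at $z$ to order
\[
 \sum_i(\nu_i-i)\ge m(e_z-1)+(m-1)r_z .
\]
Summing over the roots gives \eqref{eq:plucker}.
\end{proof}

Taking $I=0$ in the first point, we see that for every coprime pair $P$,
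\begin{equation}\label{eq:large}
 L_P^n\text{ is onto for all }n\ge\max(2N,a+b).
\end{equation}
Non-degeneracy thus involves finitely many rank conditions, and it is an
open property of the principal part.

\begin{defi}
A pair $P\in H_a\times H_b$ is \emph{good} if it is coprime and $L^n_P$ is
onto for all $n\ge a+b$.
\end{defi}

By \eqref{eq:large}, good pairs form a Zariski open set. It contains
$(x^a,y^b)$, because for this pair
\begin{equation}\label{eq:monomial}
 \operatorname{im}L^n_P=x^{a-1}H_{n-a-1}+y^{b-1}H_{n-b-1}=H_{n-2}
 \qquad(n\ge a+b-1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:criteria}]
Case 1 follows from Lemma~\ref{lemm:reduction} and the first point of
Lemma~\ref{lemm:ineq}. In case 2 we take the set of good pairs.

In cases 3 and 4, the lowest term $\gamma$ is isotropic, say of degree $k$.
Suppose first that it spans a plane. Its jacobian in that plane is non-zero,
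so the plane is lagrangian, and we may take it to be $\{q=0\}$. The point is
then semi-homogeneous of type $(k,k,2k+1)$. If $k\le3$ we have
$2N=4k-4\le\ell+1$, and case 1 applies. At a branch point, $P$ is obtained
from $(x^k,y^k)$ by complex linear changes of source and target, so it is
good.

Suppose now that $\gamma$ is not planar. The lagrangian planes of $\C^4$
form an irreducible variety of dimension $3$, in which the real planes are
Zariski dense. Those which contain a line of the cone $\gamma(\C^2)$ form a
subvariety of dimension at most $2$. We can therefore choose real Darboux
coordinates in which $\gamma=(P,Q)$ with $P$ coprime. The type is
$(k,k,2k)$.

The three elements of $\ker L^{2k}_P$ with generating functions $P_1^2$,
$P_1P_2$, $P_2^2$ are linear in $P$, so $\varphi$ vanishes on them. Since
$\gamma$ is not planar, they span together with $Q$ a space of dimension $4$.
We apply \eqref{eq:plucker} with $m=3$ and $I=\varphi(Q)A$, and find
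$3(2k-2)+2r\le4(2k-3)$, that is,
\begin{equation}\label{eq:cusps}
 r\le k-3 .
\end{equation}
Hence case 1 applies.
\end{proof}

\section{Lowering the multiplicity of a formal germ}

From now on $2\le a\le b$. The operator
\[
 L_P^{a+b-1}:H_{b-1}\times H_{a-1}\to H_{a+b-3}
\]
has a kernel of dimension at least $2$. An element of this kernel has lower
degrees than $P$, and we wish to add a small multiple of it to $q$. The
higher order terms of $f$ may obstruct this, so we first move $P$ to a
suitable position.

\subsection{General position of the principal part}

Let $\G\subset H_a\times H_b$ be the set of pairs $P$, coprime or not, such
that $L^{a+b-1}_P$ is onto and its kernel contains an element
$(\delta_1,\delta_2)$ for which $(\delta_2,\delta_1)$ is good. Where
$L_P^{a+b-1}$ is onto, its kernels form an algebraic vector bundle. Hence
$\G$ is Zariski open.

\begin{lemm}\label{lemm:hypersurface}
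The set $\G$ is non-empty. It meets every irreducible hypersurface of
$H_a\times H_b$ which is invariant under $SL_2(\C)$ and under separate
rescalings of $P_1$ and $P_2$.
\end{lemm}

\begin{proof}
We have $(x^a,y^b)\in\G$, by \eqref{eq:monomial} and with
$\delta=(x^{b-1},y^{a-1})$. Next,
\[
 \{x^a,H_{b-1}\}=x^{a-1}H_{b-2},\qquad
 \{xy^{b-1},x^iy^{a-1-i}\}=(a-1-bi)\,x^iy^{a+b-3-i}.
\]
Since $2\le a\le b$, the coefficient $a-1-bi$ is never zero. So
$L^{a+b-1}_P$ is onto for $P=(x^a,xy^{b-1})$. Its kernel contains
$\delta=(\frac{a-1}{a}y^{b-1},x^{a-1})$, and therefore this pair belongs to
$\G$ as well.

An irreducible equation $F$ of the hypersurface is $SL_2(\C)$-invariant and
bihomogeneous, of some bidegree $(d_1,d_2)\ne(0,0)$. Let the diagonal torus
of $SL_2(\C)$ act. If $F(x^a,y^b)\neq0$, we get $ad_1=bd_2$. If
$F(x^a,xy^{b-1})\ne0$, we get $ad_1=(b-2)d_2$. These equalities cannot both
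hold, so $F$ vanishes at one of our two points of $\G$.
\end{proof}

Fix $\ell\ge a+b$. Let $\X$ be the complex variety of all
$(P,Q)\in H_a\times H_b\times H_{\ell-a}\times H_{\ell-b}$ with
$\langle P,Q\rangle=0$, and let $\pi(P,Q)=P$. The differential of the
defining equation is $D^\ell$, so $\X$ is smooth wherever $D^\ell$ is onto.

\begin{lemm}\label{lemm:petri}
Let $Y$ be an irreducible component of $\X$ which contains a point where $P$
is coprime and $D^\ell$ is onto. Then either $\pi(Y)$ is dense, or
$\ell=a+b$ and the closure of $\pi(Y)$ is a hypersurface.
\end{lemm}

\begin{proof}
Let $Y^\circ$ be the dense open subset of $Y$ where $P$ is coprime, $D^\ell$
is onto, and $\kappa=\dim\operatorname{coker}L_P^\ell$ is minimal. Fix
$(P,Q)\in Y^\circ$. We view the dual space $A^*$ as an $A$-module and put
\[
 K=\{T\in A^*:\ T(\xi H_\ell)=0\},\qquad \varphi=\varphi(Q).
\]
By Lemma~\ref{lemm:reduction}, $\dim K=\kappa$ and multiplication by
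$\varphi$ is injective on $K$. By the same lemma, the image under $d\pi$ of
the tangent space $\ker D^\ell$ is
\begin{equation}\label{eq:tangent}
 \{\dot P:\ \eta\cdot\dot P\text{ is annihilated by }\varphi K\},
\end{equation}
and this space has codimension $\kappa$. Hence the closure of $\pi(Y)$ has
codimension $\kappa$. We assume $\kappa\ge1$ and show that $\kappa=1$ and
$\ell=a+b$.

The kernels of $L_P^\ell$ form a vector bundle over $Y^\circ$. Extend a given
$Q'\in\ker L^\ell_P$ to a local section and differentiate the relation
$\langle P,Q'\rangle=0$. We find that $\langle\dot P,Q'\rangle$ lies in the
image of $L^\ell_P$ for every $\dot P$ in \eqref{eq:tangent}. Since
$\dot P\mapsto\eta\cdot\dot P$ is onto, this means
\begin{equation}\label{eq:inclusion}
 \varphi(Q')K\subset\varphi K\qquad\text{for all }Q'\in\ker L_P^\ell .
\end{equation}

Let $\bar A$ be the quotient of $A$ by the annihilator ideal of $K$. By
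\eqref{eq:inclusion}, an element of $\bar A$ which kills $\varphi$ also kills
$\varphi(Q')$. As $\bar A$ is a product of algebras $\C[t]/(t^j)$, it follows
that $\varphi(Q')=\rho(Q')\varphi$ for some $\rho(Q')\in\bar A$. The
multiplications by the elements $\rho(Q')$ commute, and they preserve the
non-zero space $\varphi K$. So they have a common eigenvector $\varphi T$,
with $0\ne T\in K$. The linear map $Q'\mapsto\varphi(Q')T$ then takes its
values in the line $\C\,\varphi T$. Its kernel $V$ is a hyperplane of
$\ker L_P^\ell$, and
\[
 m+1:=\dim V=(\ell+1-N+\kappa)-1=\ell-N+\kappa\ge3 .
\]

Let $I\subset A$ be the annihilator ideal of $T$, and $r$ its codimension.
The functional $T$ vanishes on $\xi H_\ell+I$. So the first point of
Lemma~\ref{lemm:ineq} forces $2r>\ell+1>N$. On the other hand,
$\varphi(V)\subset I$ and $\ell-m=N+1-\kappa\le N$, so \eqref{eq:plucker}
gives $(m-1)r\le N$. Therefore $m\le2$, that is, $\ell-N+\kappa\le3$. Since
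$\ell\ge N+2$, we conclude that $\ell=a+b$ and $\kappa=1$.
\end{proof}

\begin{prop}\label{prop:position}
A real non-degenerate principal part is a limit of real non-degenerate
principal parts $(P,Q)\in\X$ with $P\in\G$. If $\ell>a+b$, we may also
require $P$ to be good.
\end{prop}

\begin{proof}
Let $Y$ be the component of $\X$ through the given point. The connected group
$SL_2(\C)\times(\C^*)^2$ acts on $\X$, the torus acting by
$(P_i,Q_i)\mapsto(\lambda_iP_i,\lambda_i^{-1}Q_i)$, and so it preserves $Y$.
By Lemmas~\ref{lemm:hypersurface} and~\ref{lemm:petri}, the conditions
required of $P$ define a non-empty Zariski open subset of $Y$.

At the given point, $Y$ is cut out by real equations with independent
differentials. The real points of $Y$ in any neighbourhood of this point are
therefore Zariski dense in $Y$, and they meet that open subset. Finally,
non-degeneracy is an open property.
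\end{proof}

\subsection{Formal series}

Let $\mx$ be the maximal ideal of $\R[[x,y]]$. Convergence of formal series
will mean convergence of each coefficient. For $w\ge a+b-1$ we put
\[
 E^w=\mx^a\times\mx^b\times\mx^{w-a}\times\mx^{w-b}.
\]
Given $f=(p,q)\in E^w$, let $p^{[j]}$ be the part of $p$ of degrees
$(a+j,b+j)$, and let $q^{[n]}$ be the part of $q$ of degrees $(n-a,n-b)$.
Equation \eqref{eq:iso} becomes
\begin{equation}\label{eq:formal}
 \Phi_n(f):=\sum_{j=0}^{n-w}\langle p^{[j]},q^{[n-j]}\rangle=0,
 \qquad n\ge w .
\end{equation}
Fix $n_1\ge\max(\ell,2N)$ and suppose $w\le n_1$. The \emph{truncated
system} consists of the equations $\Phi_w,\dots,\Phi_{n_1}$. Its unknowns are
the $p^{[j]}$ with $j\le n_1-w$ and the $q^{[n]}$ with $n\le n_1$.

\begin{lemm}\label{lemm:lift}
Let $f\in E^w$ be isotropic, with $p^{[0]}$ coprime. Consider a sequence of
real solutions of the truncated system which converges to the truncation of
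$f$. After finitely many terms are dropped, it extends to a sequence of
isotropic elements of $E^w$ which converges to $f$.
\end{lemm}

\begin{proof}
Give the remaining terms of $p$ the values they have in $f$. For $n>n_1$,
equation \eqref{eq:formal} prescribes $L^n_{p^{[0]}}q^{[n]}$ in terms of the
data already chosen. By \eqref{eq:large}, this operator is onto as soon as
$p^{[0]}$ is coprime. We take the solution $q^{[n]}$ nearest to the
corresponding term of $f$, for a Euclidean norm. It depends continuously on
the data, and convergence follows by induction on $n$.
\end{proof}

Definition~\ref{def:nd} makes sense for formal maps.

\begin{theo}\label{theo:formal}
Let $f$ be a real formal isotropic map, non-degenerate of type $(a,b,\ell)$.
Then $f$ is a limit of isotropic elements $f_\nu\in E^{a+b-1}$ such that
\begin{itemize}
\item if $a=2$, the linear part of $f_\nu$ is non-zero;
\item if $a\ge3$, $f_\nu$ is non-degenerate of type $(a-1,b-1,a+b-1)$.
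\end{itemize}
\end{theo}

\begin{proof}
We make two successive approximations. A diagonal sequence then gives the
result.

\paragraph{First step.}
Take $w=\ell$. The equation $\Phi_\ell=0$ says that the principal part
$(p^{[0]},q^{[\ell]})$ lies in $\X$. The differential at $f$ of
$(\Phi_n)_{\ell<n\le n_1}$ with respect to the other unknowns is block
triangular, with diagonal blocks $D^n$. It is therefore onto. By the implicit
function theorem and Lemma~\ref{lemm:lift}, every real approximation of the
principal part within $\X$ is induced by an isotropic approximation of $f$.

By Proposition~\ref{prop:position}, we may thus assume that $P\in\G$, and
that $P$ is good if $\ell>a+b$. In the latter case $f$ is also non-degenerate
of type $(a,b,a+b)$, with principal part $(P,0)$. So we may assume that
$\ell=a+b$ and $P\in\G$.

\paragraph{Second step.}
Now take $w=a+b-1$. At the point $f$ we have $q^{[w]}=0$. Order the unknowns
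in blocks: first $q^{[w]}$, then the pairs $(p^{[n-\ell]},q^{[n]})$ for
$\ell\le n\le n_1$. The last unknown $p^{[n_1-w]}$ does not appear in the
differential of the truncated system at $f$. This differential is block
triangular, with diagonal blocks
\[
 L_P^{a+b-1},\ D^{\ell},\ \dots,\ D^{n_1},
\]
and all of them are onto. Hence the real solutions form a manifold near $f$.
Moreover, every real $\delta\in\ker L_P^{a+b-1}$ is the first block of a
tangent vector to this manifold.

Since $P\in\G$ is real and goodness is Zariski open, we can choose a real
$\delta$ such that $(\delta_2,\delta_1)$ is good. We obtain a curve of real
solutions through the truncation of $f$, with
\[
 q^{[w]}=\varepsilon\delta+o(\varepsilon).
\]
Let $\varepsilon$ run through a sequence of non-zero numbers tending to $0$,
and let $f_\nu\to f$ be given by Lemma~\ref{lemm:lift}. For large $\nu$, the
components $q_2,q_1$ of $f_\nu$ have orders $a-1,b-1$, and their initial
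forms make a good pair. If $a=2$, we are done. If $a\ge3$, then $f_\nu$ is
non-degenerate of type $(a-1,b-1,a+b-1)$ in the Darboux coordinates
$(q_2,q_1,-p_2,-p_1)$.
\end{proof}

\section{Absorbing the flat terms}

Let $B_r$ be the closed disc of radius $r$ about the origin of $\R^2$. A
function or a form is \emph{flat} if its Taylor series at the origin is zero.
Convergence of smooth objects is understood in the $\Cinf$ topology.

\subsection{A division lemma}

\begin{lemm}\label{lemm:division}
Let $p=(P_1+\error(a+1),P_2+\error(b+1))$ be smooth, with $P$ coprime. For
every small enough $r_0>0$ there is $r_1\in(0,r_0)$ with the following
property. Let $p_\nu\to p$ on $B_{r_0}$, with $p_{\nu,1}=\error(a)$ and
$p_{\nu,2}=\error(b)$. Let $\beta_\nu\to0$ be flat $1$-forms supported in
$B_{r_1}$. Then, for large $\nu$, the differential $dp_\nu$ has no zero in
$B_{r_0}\setminus\{0\}$, and
\[
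 \beta_\nu=dh_\nu+u_\nu\cdot dp_\nu ,
\]
where $h_\nu$ and $u_\nu=(u_{\nu,1},u_{\nu,2})$ are flat, are supported in
the interior of $B_{r_0}$, and tend to $0$.
\end{lemm}

\begin{proof}
We use polar coordinates $(r,\theta)$. Flat functions and forms on the disc
correspond to smooth ones on $[0,r_0]\times S^1$ which are flat along $r=0$.
By Taylor's formula, this correspondence preserves convergence, and so does
the division of flat functions by $r$. The functions
\[
 r^{-a}p_{\nu,1},\qquad r^{-b}p_{\nu,2},\qquad
 r^{-N}\{p_{\nu,1},p_{\nu,2}\}
\]
are smooth on the cylinder and converge. Along $r=0$ their limits are the
restrictions of $P_1$, $P_2$ and $J$ to the unit circle.

On this circle, $P_1$ and $P_2$ have no common zero and $J$ has finitely many
zeros. So for each angle $\theta_0$ there is $\tau>0$ such that one of the
$P_i$ has no zero on $\Theta=[\theta_0-\tau,\theta_0+3\tau]$, while $J$ has
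no zero on $\Theta'=[\theta_0+\tau,\theta_0+3\tau]$. Using a fixed finite
partition of unity in $\theta$, we may assume that $\beta_\nu$ is supported
in $|\theta-\theta_0|<\tau$. To fix ideas, let $i=1$.

Put $R=|p_{\nu,1}|^{1/a}$. If $r_0$ is small and $\nu$ is large, $(R,\theta)$
is a system of coordinates on $[0,r_0]\times\Theta$, and $r/C\le R\le Cr$
with $C\geq1$ independent of $\nu$. In particular $dp_{\nu,1}\ne0$ for $r>0$.
These changes of coordinates converge, together with their inverses. We may
also assume that $r^{-N}\{p_{\nu,1},p_{\nu,2}\}$ is bounded away from zero on
$[0,r_0]\times\Theta'$. Choose $r_1$ with $C^2r_1<r_0$.

Write $\beta_\nu=\alpha_1\,dR+\alpha_2\,d\theta$. Let $\chi(\theta)$ be
smooth, equal to $1$ for $\theta\le\theta_0+\tau$ and to $0$ for
$\theta\ge\theta_0+2\tau$. We integrate along the level curves of
$p_{\nu,1}$:
\[
 G(R,\theta)=\int_{\theta_0-\tau}^{\theta}\alpha_2(R,\theta')\,d\theta',
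 \qquad h_\nu=\chi G .
\]
Since $\chi\alpha_2=\alpha_2$, we get
\[
 \beta_\nu-dh_\nu=(\alpha_1-\chi\,\partial_RG)\,dR-\chi'G\,d\theta .
\]
The function $h_\nu$ and both coefficients on the right are flat and tend to
$0$. They are supported in $R\le Cr_1$, hence in $r\le C^2r_1$, and they
extend smoothly by zero outside the sector.

Now $dR=\pm dp_{\nu,1}/(aR^{a-1})$. On the support of $\chi'$, Cramer's rule
expresses $d\theta$ as a combination of $dp_{\nu,1}$ and $dp_{\nu,2}$. In
both cases the coefficients are smooth and convergent after multiplication by
a fixed power of $r$. Substituting these expressions gives the flat functions
$u_\nu$.
\end{proof}

\subsection{Realization of formal deformations}

\begin{prop}\label{prop:realization}
Let $f$ be smooth and isotropic near the origin, and semi-homogeneous of type
$(a,b,\ell)$ there. Let $\hat f_\nu\in E^{a+b-1}$ be formal isotropic maps
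converging to the Taylor series $\hat f$ of $f$. If $r_0$ is small enough,
then for large $\nu$ there are smooth isotropic maps $f_\nu\to f$ such that
\begin{enumerate}
\item $f_\nu=f$ outside $B_{r_0}$;
\item the Taylor series of $f_\nu$ at the origin is $\hat f_\nu$;
\item $df_\nu$ has no zero in $B_{r_0}\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $r_0$ and $r_1$ as in Lemma~\ref{lemm:division}. By Borel's lemma, the
Taylor map from smooth functions supported in $B_{r_1}$ to $\R[[x,y]]$ is
onto. Both are Fr\'echet spaces, so this map is open. Hence every sequence of
formal series tending to $0$ lifts to a sequence of such functions tending to
$0$.

Applying this to $\hat f_\nu-\hat f$, we obtain smooth maps
$(p_\nu,\tilde q_\nu)\to f$, with Taylor series $\hat f_\nu$, which equal $f$
outside $B_{r_1}$. The forms $\tilde q_\nu\cdot dp_\nu-q\cdot dp$ tend to
$0$, and their Taylor series are closed. Their formal primitives without
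constant term tend to $0$, and we lift these to functions $S_\nu\to0$
supported in $B_{r_1}$. Then
\[
 \beta_\nu=\tilde q_\nu\cdot dp_\nu-q\cdot dp-dS_\nu
\]
is flat, is supported in $B_{r_1}$, and tends to $0$. With $h_\nu,u_\nu$
given by Lemma~\ref{lemm:division}, we have
\[
 (\tilde q_\nu-u_\nu)\cdot dp_\nu=q\cdot dp+d(S_\nu+h_\nu).
\]
This form is closed. So $f_\nu=(p_\nu,\tilde q_\nu-u_\nu)$ is isotropic, and
it has the required properties.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Consider a non-degenerate point of type $(a,b,\ell)$.
Theorem~\ref{theo:formal} and Proposition~\ref{prop:realization} give
arbitrarily $\Cinf$-small isotropic perturbations, supported in a small disc,
which have no corank two point in the punctured disc. At the centre, the
perturbed map has non-zero differential if $a=2$, and a non-degenerate point
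of type $(a-1,b-1,a+b-1)$ if $a\ge3$. We can therefore repeat the operation:
\[
 (a,b)\longrightarrow(a-1,b-1)\longrightarrow\cdots\longrightarrow
 (2,b-a+2)\longrightarrow\text{corank}\le1 .
\]
After $a-1$ steps the point has been removed, and no new corank two point has
appeared.

The corank two points of $f$ form a closed set. They are isolated by
Lemma~\ref{lemm:division}, so there are finitely many. We remove them in
disjoint discs and then apply Theorem~\ref{theo:ishikawa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cones}]
Let $\gamma$ be the given map. Call a homogeneous map \emph{finite} if it has
no zero in $\C^2\setminus\{0\}$. By Euler's formula, a finite map has no
corank two point other than the origin. In view of the local construction
above, it is enough to approximate $\gamma$ by real finite isotropic maps of
degree $k$ which are non-degenerate at the origin.

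If $\gamma$ takes its values in a plane, then it takes them in a lagrangian
plane. We write $\gamma=(P,0)$ and approximate $P$ by good pairs.

Otherwise, write $\gamma=g\gamma_0$, where $g$ is a real form and $\gamma_0$
is finite and non-planar, of degree $k_0$. For $U,V\in H_{k_0}$, Euler's
formula gives
\begin{equation}\label{eq:factor}
 \{gU,gV\}=\frac{k}{k_0}\,g^2\{U,V\}.
\end{equation}
So $\gamma_0$ is isotropic, and $g$ can be perturbed freely. As in the proof
of Proposition~\ref{prop:criteria}, choose coordinates in which the first two
components of $\gamma_0$ are coprime. We may assume that the roots of $g$ are
simple and are not roots of the jacobian of these two components. Then
$\gamma=(P,Q)$ satisfies \eqref{eq:rank}.

We claim that $D^{2k}$ is onto at $\gamma$. Near a root of $g$, one component
of $P$ can be written $s^kt$, with $s,t$ homogeneous of degrees $1,0$. By
\eqref{eq:factor}, the local factor of $A$ is $\C[t]/(t^2)$. There $\xi$ is a
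unit multiple of $s\partial_s-kt\partial_t$, which sends
$s^{2k}(\sigma_0+\sigma_1t)$ to $s^{2k}(2k\sigma_0+k\sigma_1t)$. So two
Taylor coefficients of $S\in H_{2k}$ suffice to prescribe $\xi S$ at this
root.

At the other roots of $J$, formula \eqref{eq:local1} holds. By
\eqref{eq:factor}, Lemma~\ref{lemm:reduction} and \eqref{eq:cusps}, these
roots contribute at most $k_0-3$ to $\dim A/\varphi(Q)A$. To prescribe
$\xi S$ modulo $\varphi(Q)A$, we thus need at most
$2(k-k_0)+2(k_0-3)<2k+1$ interpolation conditions. The claim follows from
Lemma~\ref{lemm:reduction}.

Near $\gamma$, the variety $\X$ is therefore smooth of dimension
$4(k+1)-(2k-1)=2k+5$, and its points are non-planar. Those which are not
finite have the form $g'\gamma'$, with $\deg g'=d\ge1$ and $\gamma'$ finite,
isotropic and non-planar. The proof of Proposition~\ref{prop:criteria}, which
is valid over $\C$, shows that $D^{2(k-d)}$ is onto at $\gamma'$. So
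$\gamma'$ varies in a family of dimension $2(k-d)+5$, and the products
$g'\gamma'$ form a set of dimension at most $2k+5-d$.

The real points of $\X$ near $\gamma$ are Zariski dense in the component of
$\gamma$. Hence $\gamma$ is a limit of real finite non-planar isotropic maps.
These are non-degenerate by Proposition~\ref{prop:criteria}.
\end{proof}

\end{document}
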